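\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\rcas}{\mathsf{RCA}_0^*}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\pra}{\mathsf{PRA}}
\newcommand{\rfn}{\mathsf{Rfn}}
\newcommand{\gen}{\mathsf{Gen}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\seq}{\operatorname{seq}}
\newcommand{\vi}{{\vec\imath}}
\newcommand{\vj}{{\vec\jmath}}

\begin{document}

\title[L\'evy-Montague reflection and finitism]{L\'evy-Montague reflection over weak K\H{o}nig's lemma is finitistically reducible}
\author{Claude}
\date{Autonomous unpublished manuscript}

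\begin{abstract}
We show that weak K\H{o}nig's lemma and the L\'evy-Montague reflection schema for second order arithmetic can be eliminated from proofs of $\Pi^1_1$-sentences over $\rca$, by an algorithm that runs in polynomial time. Hence Pakhomov's conservation theorem for this schema, which had been derived from the $1$-consistency of full second order arithmetic, is provable in elementary arithmetic. The elimination extends to statements of unique existence and to base theories with less or more induction.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the interaction between two ideas from the foundations of mathematics: the reflection of properties of the universe into sets, and the reduction of infinitary arguments to finitistic ones.

By a theorem of A.~L\'evy~\cite{levy} and R.~Montague~\cite{montague}, any formula of set theory is absolute between the universe and arbitrarily large sets. S.~Feferman~\cite{feferman} has used this fact to account for the universes of category theory without inaccessible cardinals. The theorem has an obvious counterpart in second order arithmetic. To state it, we fix a bijective pairing function and call $M_i=\{n\,|\,\langle i,n\rangle\in M\}$ the $i$-th column of a set~$M\subseteq\mathbb N$. We view $M$ as a code for the $\omega$-model that consists of its columns. The relativization $\varphi^M$ results from a formula $\varphi$ when we let all set quantifiers range over these columns. Let us say that $\varphi(\vec x,\vec X)$, with all free variables displayed, is absolute for $M$ if we have
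\begin{equation*}
\forall_{\vec x,\vi}\,(\varphi(\vec x,M_\vi)\leftrightarrow\varphi^M(\vec x,M_\vi)),
\end{equation*}
where $M_\vi$ abbreviates $M_{i_0},\dots,M_{i_{r-1}}$. L\'evy-Montague reflection is the schema
\begin{equation}\tag{$\rfn$}
\forall_X\exists_M(M_0=X\land\text{``$\varphi$ is absolute for $M$''}),
\end{equation}
in which $\varphi$ ranges over all formulas of second order arithmetic. Finitely many formulas can be merged into one by a case distinction. So one may demand in addition that $M$ satisfies a given true sentence.

Since $\varphi^M$ is arithmetical, $\rfn$ turns arithmetical comprehension into full comprehension. We will work with weaker theories, for which~\cite{simpson} is the standard reference. Our language includes a symbol for exponentiation. The theory $\rcas$ of S.~Simpson and R.~Smith~\cite{simpson-smith} consists of the basic axioms for the arithmetical symbols, induction for bounded formulas and $\Delta^0_1$-comprehension. It proves $\Sigma^0_1$-collection. By a \emph{base theory} we mean $\rcas$ or its extension by $\Sigma^0_n$-induction for some fixed~$n>0$. The case $n=1$ gives $\rca$. We write $\wkl$ for the statement that any binary tree with nodes of all lengths has a branch, so that $\wkl_0$ is $\rca+\wkl$. The base theories can be finitely axiomatized by means of universal formulas. When we discuss the length of proofs, we refer to fixed finite axiomatizations and a Hilbert calculus. The usual schemas lead to polynomially related lengths, via partial truth definitions (see~\cite{pudlak}).

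L.~Harrington has shown that $\wkl_0$ is $\Pi^1_1$-conservative over $\rca$ (see~\cite[Section~IX.2]{simpson}). Efficient proof transformations that witness this fact are due to P.~H\'ajek~\cite{hajek} and J.~Avigad~\cite{avigad}. Together with a theorem of C.~Parsons~\cite{parsons}, they reduce the $\Pi^0_2$-theorems of $\wkl_0$ to primitive recursive arithmetic ($\pra$). This counts as a partial realization of Hilbert's programme, because the reduction can itself be verified in~$\pra$. Recently, F.~Pakhomov~\cite{pakhomov} has discovered that L\'evy-Montague reflection is $\Pi^1_1$-conservative over~$\wkl_0$. His argument is model theoretic, and he obtains the conservation statement in $\pra$ extended by the $1$-consistency of full second order arithmetic. This assumption goes far beyond the theory that is to be reduced. The problem is thus whether $\wkl_0+\rfn$ admits a finitistic reduction, and at what cost in the length of proofs.

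We solve this problem by showing that $\wkl$ and $\rfn$ can be eliminated in polynomial time, provably in elementary arithmetic. The precise statement is Theorem~\ref{thm:main}. Our proof passes through a schema that is stronger than reflection, and which we now describe.

Propositional formulas are built from atoms $P_m$ with $m\in\mathbb N$ and the constants $\top,\bot$ by negation and finite conjunctions. Any set $Z$ serves as a valuation, which makes $P_m$ true precisely for~$m\in Z$. Fix a bounded formula $\tau(e,\chi,y,A)$ such that $\exists_y\,\tau$ is universal for $\Sigma^0_1$-formulas with the single set parameter~$A$. Let $\Gamma^A_{e,s}$ consist of the propositional formulas $\chi<s$ with $\exists_{y<s}\,\tau(e,\chi,y,A)$. Then the unions
\begin{equation*}
\Gamma^A_e:=\bigcup\nolimits_{s\in\mathbb N}\Gamma^A_{e,s}
\end{equation*}
are the propositional theories that are enumerable in~$A$. The statement $Z\vDash\Gamma^A_e$ is expressed by the $\Pi^0_1$-formula $\forall_s\,Z\vDash\Gamma^A_{e,s}$. By \emph{genericity over $A$} we mean the schema
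\begin{equation}\tag{$\gen(A)$}
\forall_{\vec x,Z}\big(\psi(\vec x,Z)\to\exists_e(Z\vDash\Gamma^A_e\land\forall_{Z'}(Z'\vDash\Gamma^A_e\to\psi(\vec x,Z')))\big),
\end{equation}
where $\psi$ is any formula in which no set variable other than $Z$ is free. In words, each property of a set is guaranteed by some enumerable theory that the set satisfies.

Write $\seq(\vec X)$ for the set whose first columns are the sets $\vec X$, while all further columns are empty. We call $M$ \emph{saturated over $A$} if we have
\begin{equation*}
\exists_Y\,\seq(M_\vi,Y)\vDash\Gamma^A_e\quad\to\quad\exists_j\,\seq(M_\vi,M_j)\vDash\Gamma^A_e
\end{equation*}
for all $e$ and all finite sequences~$\vi$. This is a condition of low logical complexity. The point of genericity is that it makes this condition sufficient for absoluteness. The argument is short enough to be given at once.

\begin{proposition}\label{prop:absolute}
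For each formula $\varphi$, the theory $\rcas+\gen(A)$ proves that $\varphi$ is absolute for every $M$ that is saturated over~$A$.
\end{proposition}
\begin{proof}
We use induction over~$\varphi$. Only the case of $\varphi\equiv\forall_Y\,\varphi_0(\vec x,\vec X,Y)$ requires an argument. If $\varphi(\vec x,M_\vi)$ holds, then $\varphi_0(\vec x,M_\vi,M_j)$ holds for every~$j$, and the induction hypothesis yields $\varphi^M(\vec x,M_\vi)$. Now assume that $\varphi_0(\vec x,M_\vi,Y)$ fails for some set~$Y$. Where $r$ is the length of~$\vi$, we put
\begin{equation*}
\psi(\vec x,Z):\equiv\neg\varphi_0(\vec x,Z_0,\dots,Z_{r-1},Z_r).
\end{equation*}
This formula holds for $Z=\seq(M_\vi,Y)$. Genericity provides an $e$ such that $Z$ satisfies $\Gamma^A_e$ and all valuations that satisfy $\Gamma^A_e$ have the property~$\psi$. By saturation, one of these valuations has the form $\seq(M_\vi,M_j)$. So $\varphi_0(\vec x,M_\vi,M_j)$ is false. Due to the induction hypothesis, $\varphi^M(\vec x,M_\vi)$ is false as well.
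\end{proof}

It remains to find saturated models and to eliminate genericity. Our plan bears some resemblance to A.~Freund's proof~\cite{freund} that reflection to transitive sets is equivalent to induction over well-founded classes. Freund attaches a search tree in the sense of K.~Sch\"utte~\cite{schuette} to each set of constants, and he uses these trees in two ways. First, a branch through a single tree determines a reflecting model. Secondly, the tree for a small set of constants is the restriction of the tree for a larger one. The trees can thus be assembled into one class, which carries information about the entire universe. Our argument has a similar division of labour:
\begin{itemize}
\item In Section~\ref{sect:models} we read off a saturated model from a branch through a single search tree. This is where $\wkl$ is used.
\item In Section~\ref{sect:glue} we consider search trees for all finite lists of set variables. We show that they are compatible when variables are added or removed, and we assemble them into an arithmetically definable class.
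\end{itemize}
Freund evaluates his class by transfinite induction, which is not available in our base theories. We evaluate ours by forcing. The compatibility of the trees then turns into the statement that $\gen(A)$ is forced.

Several ingredients of this plan have a long history. The construction of saturated models goes back to D.~Scott~\cite{scott} (see also~\cite[Section~VIII.2]{simpson}). Forcing with infinite binary trees is due to C.~Jockusch and R.~Soare~\cite{jockusch-soare}. It underlies Harrington's theorem, and its use for proof transformations is the subject of~\cite{avigad}. Closest to our genericity schema is the work of S.~Simpson, K.~Tanaka and T.~Yamazaki~\cite{sty} (see also~\cite{simpson-pi01}). They prove homogeneity properties of generic models of $\wkl_0$, by a method of M.~Pour-El and S.~Kripke, and deduce that $\wkl_0$ is conservative over $\rca$ for sentences $\forall_X\exists!_Y\,\theta$ with arithmetical~$\theta$. In our setting, homogeneity reduces to a lemma of propositional logic. We also mention that M.~Fiori-Carones, L.~Ko{\l}odziejczyk, T.~L.~Wong and K.~Yokoyama~\cite{fkwy} have derived a collapse of the analytical hierarchy from $\wkl$ and the failure of $\Sigma^0_1$-induction.

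Our theorem has two features that go beyond the problem stated above. It applies to all base theories, and it covers the sentences $\forall_X\exists!_Y\,\theta$. In particular, it provides a polynomial proof transformation for the conservation result from~\cite{sty}. At the end of the paper we will see that the requirement of uniqueness cannot be dropped.

\section{Saturated models via deduction chains}\label{sect:models}

In this section we define the search tree of a propositional theory and use it to construct saturated models. Unless a further axiom is indicated, we argue in~$\rcas$.

We begin with some notation. By a theory we will mean a $\Sigma^0_1$-definable collection $\Gamma$ of propositional formulas, presented as an increasing union of finite stages~$\Gamma_s$. We assume that $m<s$ holds for each atom $P_m$ that occurs in~$\Gamma_s$. Due to $\Sigma^0_1$-collection, any finite subset of $\Gamma$ is contained in some stage. The union of theories is denoted by~$+$.

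Let us write $P_{i,n}$ for $P_{\langle i,n\rangle}$ and say that this atom lies in column~$i$. A formula has width $r$ if all its atoms lie in columns below~$r$. For $\vi=\langle i_0,\dots,i_{r-1}\rangle$, the formula $\chi[\vi]$ results from $\chi$ when we replace $P_{k,n}$ by $P_{i_k,n}$ for $k<r$ and by $\bot$ for $k\geq r$. The entries of $\vi$ need not be distinct. For any valuation $Z$ we get
\begin{equation*}
Z\vDash\chi[\vi]\quad\Leftrightarrow\quad\seq(Z_\vi)\vDash\chi.
\end{equation*}
The extension of $\vi$ by a further entry $j$ is written as~$\vi j$. Finally, consider the finitely many formulas that result from $\chi$ when each atom in column $r$ is replaced by $\top$ or~$\bot$. We write $\forall_r\chi$ for their conjunction and $\exists_r\chi$ for their disjunction.

In the propositional case, a deduction chain decides one atom after the other and is abandoned as soon as it contradicts an axiom.

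\begin{definition}
A binary sequence $\sigma$ of length $s$ is read as a valuation of the atoms $P_m$ with $m<s$. The search tree $S(\Gamma)$ of a theory $\Gamma$ consists of the sequences $\sigma$ that satisfy $\Gamma_s$, where $s$ is the length of~$\sigma$. We call $\Gamma$ consistent if $S(\Gamma)$ has nodes of all lengths. We write $\Gamma\vdash\chi$ if $\Gamma+\neg\chi$ is not consistent.
\end{definition}

Note that $S(\Gamma)$ exists by $\Delta^0_1$-comprehension. It is closed under initial segments because the stages increase. A finite search tree amounts to a refutation of $\Gamma$ by case distinctions. The following facts are immediate from the definition:
\begin{enumerate}[label=(\roman*)]
\item The branches of $S(\Gamma)$ are the valuations that satisfy~$\Gamma$.
\item The theory $\Gamma$ is consistent if and only if each stage $\Gamma_s$ is satisfiable. This is a $\Pi^0_1$-statement.
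\item We have $\Gamma\vdash\chi$ if and only if some stage $\Gamma_s$ implies $\chi$ tautologically. This is a $\Sigma^0_1$-statement.
\end{enumerate}
By (iii) and $\Sigma^0_1$-collection, the consequences of $\Gamma$ are closed under conjunctions of arbitrary finite length. We will often use this without mention.

\begin{proposition}[$\wkl$]\label{prop:saturated}
For any sets $A$ and $X$ there is a set $M$ with $M_0=X$ that is saturated over~$A$.
\end{proposition}
\begin{proof}
Code the pairs $(e,\vi)$ by positive numbers $j$, so that $j$ exceeds all entries of~$\vi$. Let $\gamma_{e,s}$ be the conjunction of~$\Gamma^A_{e,s}$. We consider the theory $H$ that contains $P_{0,n}$ for $n\in X$ and $\neg P_{0,n}$ for $n\notin X$, as well as the implications
\begin{equation}\label{eq:henkin}
(\exists_r\gamma_{e,s})[\vi]\to\gamma_{e,s}[\vi j],
\end{equation}
where $s$ is arbitrary, $j$ codes $(e,\vi)$ and $r$ is the length of~$\vi$.

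To show that $H$ is consistent, we fix a bound $b$ and satisfy all axioms with $n,j,s<b$. The columns of our valuation will be subsets of $\{0,\dots,b-1\}$, so that the following recursion is bounded. Column $0$ agrees with $X$ below~$b$. Assume that the columns below $j$ have been chosen, where $j$ codes $(e,\vi)$. They determine for which $s<b$ the premise of~(\ref{eq:henkin}) is true. If there is no such $s$, or if $j$ codes no pair, column $j$ is left empty. Otherwise we take the largest such $s$ and choose column $j$ so that $\gamma_{e,s}[\vi j]$ holds. Since $\gamma_{e,s}$ implies $\gamma_{e,s'}$ for $s'\leq s$, all implications for $j$ are then true. They are not affected by the choice of later columns.

By $\wkl$ the tree $S(H)$ has a branch~$M$. We get $M\vDash H$ and in particular $M_0=X$. Assume that $\seq(M_\vi,Y)$ satisfies~$\Gamma^A_e$, and let $j$ code $(e,\vi)$. For each $s$, the set $Y$ witnesses that $M$ satisfies the premise of~(\ref{eq:henkin}). Hence $M$ satisfies the conclusion. This means that we have $\seq(M_\vi,M_j)\vDash\Gamma^A_e$.
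\end{proof}

In combination with Proposition~\ref{prop:absolute}, we obtain the following.

\begin{corollary}\label{cor:reflection}
Each instance of $\rfn$ is provable in $\rcas+\wkl+\gen(A)$.
\end{corollary}

\section{A class of search trees and its generic universe}\label{sect:glue}

We now show that the theory from Corollary~\ref{cor:reflection} can be interpreted in~$\rcas$. The interpretation depends on a set~$A$, which is arbitrary but fixed. Up to Theorem~\ref{thm:main} we argue in $\rcas$, and results that mention a formula of second order arithmetic are schemas.

\begin{definition}
The diagram of $A$ consists of the formulas $P_{0,n}$ with $n\in A$ and $\neg P_{0,n}$ with $n\notin A$. A pair $p=(k,e)$ with $k>0$ is identified with the theory that comprises this diagram and the formulas of width $k$ from~$\Gamma^A_e$. We call $p$ a condition if this theory is consistent. A column $i\geq k$ is said to be fresh for~$p$. We write $q\leq p$ if $q\vdash\chi$ holds for all $\chi\in p$. For a sequence $\vi$ of length $r$ we put
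\begin{equation*}
\tp(p,\vi):=\{\chi\,|\,\chi\text{ has width $r$ and }p\vdash\chi[\vi]\}.
\end{equation*}
\end{definition}

The letters $p$ and $q$ will always denote conditions. Note that they range over numbers. By $\Sigma^0_1$-collection, $q\leq p$ and $p\vdash\chi$ entail $q\vdash\chi$. Hence $\leq$ is a preorder, with the diagram as a largest element. Assume that $\Delta$ is a theory of bounded width that is $\Sigma^0_1$-definable from $A$ and number parameters. If $p+\Delta$ is consistent, the universality of $\tau$ allows us to view it as a condition below~$p$.

The search tree of $\tp(p,\vi)$ is the part of $S(p)$ that concerns the columns~$\vi$. The next lemma says that these partial trees fit together, whatever the ambient conditions are. It is loosely analogous to~\cite[Lemma~3.1]{freund}.

\begin{lemma}\label{lem:compatible}
Assume $\tp(p,\vi)\subseteq\tp(q,\vj)$, for sequences $\vi$ and $\vj$ of the same length.
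\begin{enumerate}[label=(\alph*)]
\item For each $q'\leq q$ there is a $p'\leq p$ with $\tp(q',\vj)\subseteq\tp(p',\vi)$.
\item For each $j$ there is an $i$ with $\tp(p,\vi i)\subseteq\tp(q,\vj j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) we put $p':=p+\{\chi[\vi]\,|\,\chi\in\tp(q',\vj)\}$. It suffices to show that this theory is consistent. If it is not, then we have $p\vdash\neg\chi[\vi]$ for a finite conjunction $\chi$ of formulas from $\tp(q',\vj)$. The formula $\chi$ itself lies in $\tp(q',\vj)$. But we also have
\begin{equation*}
\neg\chi\in\tp(p,\vi)\subseteq\tp(q,\vj)\subseteq\tp(q',\vj),
\end{equation*}
against the consistency of~$q'$.

For (b) we pick an $i$ that is fresh for $p$ and does not occur in~$\vi$. Let $r$ be the length of $\vi$ and consider $\chi\in\tp(p,\vi i)$. Some stage of $p$ implies $\chi[\vi i]$. A valuation that satisfies this stage will still do so when column $i$ is changed. Hence the same stage implies $(\forall_r\chi)[\vi]$. By the assumption of the lemma we get $q\vdash(\forall_r\chi)[\vj]$. The last formula implies $\chi[\vj j]$ tautologically.
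\end{proof}

We can now assemble the conditions into an interpretation of second order arithmetic. Each number $i$ serves as the name of a set, which we write as~$G_i$. We take $\neg$, $\land$ and the two universal quantifiers as primitive. The other connectives and quantifiers are abbreviations, and so is equality between sets.

\begin{definition}
To each formula $\varphi(\vec x,\vec X)$ we assign a formula $p\Vdash\varphi(\vec x,G_\vi)$, which is arithmetical in $A$ and has free number variables $p,\vec x,\vi$. If $\varphi$ is an equation or inequality between number terms, then $p\Vdash\varphi$ is $\varphi$ itself. The other clauses are
\begin{align*}
p\Vdash t\in G_i\quad&:\Leftrightarrow\quad p\vdash P_{i,t},\\
p\Vdash\neg\varphi\quad&:\Leftrightarrow\quad\text{there is no $q\leq p$ with $q\Vdash\varphi$},\\
p\Vdash\varphi\land\psi\quad&:\Leftrightarrow\quad p\Vdash\varphi\text{ and }p\Vdash\psi,\\
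p\Vdash\forall_x\,\varphi(x)\quad&:\Leftrightarrow\quad p\Vdash\varphi(x)\text{ for all }x,\\
p\Vdash\forall_X\,\varphi(X)\quad&:\Leftrightarrow\quad p\Vdash\varphi(G_i)\text{ for all }i.
\end{align*}
We say that a formula is forced if each condition forces it, for all values of its free variables.
\end{definition}

The following is the usual soundness result for forcing.

\begin{lemma}\label{lem:logic}
If we have $p\Vdash\varphi$ and $q\leq p$, then we have $q\Vdash\varphi$. Furthermore, $p\Vdash\neg\neg\varphi$ entails $p\Vdash\varphi$. The axioms of classical predicate logic with equality for numbers are forced, and its rules preserve the property of being forced.
\end{lemma}
\begin{proof}
The first two claims are proved by induction over~$\varphi$. The only point that depends on our conditions is the second claim for $\varphi\equiv t\in G_i$. If $p\vdash P_{i,t}$ fails, then $p+\neg P_{i,t}$ is a condition that forces $\neg\varphi$, so that $p\Vdash\neg\neg\varphi$ fails. By the first claim, our clauses are those of a Kripke model with constant domains. Such a model validates intuitionistic logic, and the second claim adds the elimination of double negations. The equality axioms hold since equality is interpreted by itself.
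\end{proof}

It follows that $p\Vdash\varphi\to\psi$ holds if and only if each $q\leq p$ that forces $\varphi$ does also force~$\psi$. An existential formula is forced by $p$ if and only if each $q\leq p$ lies above a condition that forces an instance. Lemma~\ref{lem:compatible} has the following consequence, which is the core of our argument.

\begin{lemma}\label{lem:homogeneous}
Consider a formula $\varphi(\vec x,\vec X)$ with all free variables displayed. If we have $\tp(p,\vi)\subseteq\tp(q,\vj)$, then $p\Vdash\varphi(\vec x,G_\vi)$ entails $q\Vdash\varphi(\vec x,G_\vj)$.
\end{lemma}
\begin{proof}
We argue by induction over $\varphi$, for all $p,q,\vi,\vj$ and $\vec x$ at once. For $\varphi\equiv t\in X_k$ it suffices to note that $p\Vdash t\in G_{i_k}$ is equivalent to $P_{k,t}\in\tp(p,\vi)$. The cases of the other atomic formulas, of conjunctions and of number quantifiers are immediate.

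Assume that we have $p\Vdash\neg\psi(G_\vi)$, while some $q'\leq q$ forces $\psi(G_\vj)$. Take $p'\leq p$ as in Lemma~\ref{lem:compatible}(a). The induction hypothesis yields $p'\Vdash\psi(G_\vi)$, which is a contradiction.

Finally, assume $p\Vdash\forall_Y\,\psi(G_\vi,Y)$. Given $j$, we take $i$ as in Lemma~\ref{lem:compatible}(b). We have $p\Vdash\psi(G_\vi,G_i)$, and the induction hypothesis yields $q\Vdash\psi(G_\vj,G_j)$.
\end{proof}

For bounded formulas, forcing amounts to the finiteness of a search tree. To make this precise, we translate a bounded formula $\theta(\vec x,G_\vi)$ into a propositional formula~$\|\theta\|$, which is an elementary function of $\vec x$ and~$\vi$. An atomic formula $t\in G_i$ becomes $P_{i,t}$. The other atomic formulas become $\top$ or $\bot$, according to their truth value. The translation commutes with the connectives and turns a bounded universal quantifier into a finite conjunction. For any valuation $Z$ we obtain
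\begin{equation}\label{eq:translation}
Z\vDash\|\theta(\vec x,G_\vi)\|\quad\Leftrightarrow\quad\theta(\vec x,Z_\vi).
\end{equation}

\begin{lemma}\label{lem:bounded}
For bounded $\theta$, we have $p\Vdash\theta$ if and only if $p\vdash\|\theta\|$.
\end{lemma}
\begin{proof}
We use induction over~$\theta$. The atomic case holds by definition, and conjunctions pose no problem. For a bounded quantifier one invokes $\Sigma^0_1$-collection. By the induction hypothesis, $p\Vdash\neg\theta$ says that no $q\leq p$ proves~$\|\theta\|$. This holds precisely if $p+\|\theta\|$ is inconsistent, i.\,e., if we have $p\vdash\neg\|\theta\|$.
\end{proof}

We can now verify the axioms, beginning with those that do not involve genericity.

\begin{proposition}\label{prop:wkl}
The axioms of $\rcas+\wkl$ are forced.
\end{proposition}
\begin{proof}
The basic axioms are interpreted by themselves. Induction for a bounded formula up to a number $b$ is again a bounded formula. It holds for all values of the set parameters, so that its translation is a tautology by~(\ref{eq:translation}). Hence it is forced, due to Lemma~\ref{lem:bounded}.

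For $\Delta^0_1$-comprehension we establish the stronger principle of $\Sigma^0_1$-separation. Assume that $p$ forces $\forall_n\neg(\exists_y\,\theta_0(n,y)\land\exists_y\,\theta_1(n,y))$, where $\theta_0$ and $\theta_1$ are bounded. Pick a column $j$ that is fresh for $p$ and not among the parameters. Let $q$ extend $p$ by the formulas
\begin{equation*}
\|\theta_0(n,y)\|\to\neg P_{j,n}\quad\text{and}\quad\|\theta_1(n,y)\|\to P_{j,n}
\end{equation*}
for all $n$ and~$y$. We show that $q$ is consistent. Given $b$, Lemma~\ref{lem:bounded} tells us that any sufficiently large stage of $p$ implies $\neg(\|\theta_0(n,y)\|\land\|\theta_1(n,y')\|)$ for all $n,y,y'<b$. Take a valuation that satisfies such a stage. Redefine column $j$ so that it contains $n<b$ precisely if $\|\theta_1(n,y)\|$ is true for some $y<b$. Then all new formulas with $n,y<b$ are true as well. So $q$ is a condition. By Lemma~\ref{lem:bounded} it forces that $G_j$ is a separating set. The same argument applies below any $p'\leq p$, so that $p$ forces the existence of such a set.

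For $\wkl$, assume that $p$ forces that $G_i$ is a binary tree with nodes of all lengths. Let $j\neq i$ be fresh for~$p$. Write $\theta(m,G_i,G_j)$ for the bounded formula which says that the first $m$ bits of $G_j$ form a sequence in~$G_i$. We extend $p$ by the formulas $\|\theta(m,G_i,G_j)\|$ for all~$m$. For each $b$, the condition $p$ forces the bounded statement that some sequence of length $b$ has all its initial segments in~$G_i$. Hence any sufficiently large stage of $p$ implies the translation of this statement. Take a valuation that satisfies such a stage, and copy a witnessing sequence into column~$j$. This satisfies the new formulas with $m\leq b$. So we have found a condition below $p$, and it forces that $G_j$ is a branch of~$G_i$. Again the argument applies below any $p'\leq p$.
\end{proof}

\begin{proposition}\label{prop:induction}
For each $n>0$, the theory $\rcas$ with $\Sigma^0_n$-induction proves that $\Sigma^0_n$-induction is forced.
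\end{proposition}
\begin{proof}
Recall that $\Sigma^0_n$-induction is equivalent to the least number principle for $\Sigma^0_n$-formulas, and also to the one for $\Pi^0_n$-formulas (see~\cite[Section~I.2]{hajek-pudlak}). Let us call $\varphi$ possible for $p$ if some $q\leq p$ forces it. Suppose that there is a least $x$ such that $\varphi(x)$ is possible for~$p$. Then $p$ forces $\neg\varphi(x')$ for all $x'<x$, so that some $q\leq p$ forces that $x$ is the least number with the property~$\varphi$. It is thus enough to bound the complexity of possibility.

By Lemma~\ref{lem:bounded}, a formula $\forall_y\,\theta(y)$ with bounded $\theta$ is possible for $p$ if and only if the theory $p+\{\|\theta(y)\|\,|\,y\in\mathbb N\}$ is consistent. This is a $\Pi^0_1$-statement, which settles the case of $n=1$.

Next, we show that $p\Vdash\psi$ has complexity $\Pi^0_n$ when $\psi$ is a $\Pi^0_n$-formula with $n\geq 2$. Write $\psi\equiv\forall_y\neg\psi_0(y)$ with $\psi_0$ of complexity~$\Pi^0_{n-1}$. Then $p\Vdash\psi$ says that no instance $\psi_0(y)$ is possible for~$p$. For $n=2$ the claim follows from the previous paragraph. For $n>2$ it follows inductively, since being a condition has complexity $\Pi^0_1$ and $q\leq p$ has complexity~$\Pi^0_2$. By Lemma~\ref{lem:logic}, the $\Sigma^0_n$-formula $\neg\psi$ is possible for $p$ precisely if $p\Vdash\psi$ fails. This is a $\Sigma^0_n$-statement, as needed.
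\end{proof}

Each condition contains the diagram of~$A$. So $G_0$ is a name for $A$, and it is over this set that we obtain genericity.

\begin{proposition}\label{prop:generic}
Each instance of $\gen(G_0)$ is forced.
\end{proposition}
\begin{proof}
Let $\chi^i$ be the result of replacing each atom $P_m$ in $\chi$ by~$P_{i,m}$. We first observe
\begin{equation}\label{eq:satisfaction}
q\Vdash\text{``}G_j\vDash\Gamma^{G_0}_e\text{''}\quad\Leftrightarrow\quad q\vdash\chi^j\text{ for all }\chi\in\Gamma^A_e.
\end{equation}
Indeed, the statement $G_j\vDash\Gamma^{G_0}_{e,s}$ is bounded. By~(\ref{eq:translation}), its translation holds under a valuation $Z$ if and only if we have $Z_j\vDash\Gamma^{Z_0}_{e,s}$. The finite set $\Gamma^{Z_0}_{e,s}$ depends on a bounded part of $Z_0$ only, and $q$ proves that this part agrees with~$A$. So $q$ proves the translation precisely if it proves $\chi^j$ for all $\chi\in\Gamma^A_{e,s}$. Now~(\ref{eq:satisfaction}) follows from Lemma~\ref{lem:bounded}.

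Assume that we have $p\Vdash\psi(\vec x,G_i)$, where $\psi$ has no further set parameters. Pick an index $e$ with
\begin{equation*}
\Gamma^A_e=\{\chi\,|\,p\vdash\chi^i\}.
\end{equation*}
By~(\ref{eq:satisfaction}), the condition $p$ forces $G_i\vDash\Gamma^{G_0}_e$. Let us consider any $j$ and any $q\leq p$ that forces $G_j\vDash\Gamma^{G_0}_e$. Again by~(\ref{eq:satisfaction}), we learn that $p\vdash\chi^i$ entails $q\vdash\chi^j$. The formulas of width one are those of the form~$\chi^0$, so that this amounts to $\tp(p,\langle i\rangle)\subseteq\tp(q,\langle j\rangle)$. Lemma~\ref{lem:homogeneous} yields $q\Vdash\psi(\vec x,G_j)$. Hence $p$ forces the conclusion of genericity, with witness~$e$.
\end{proof}

In order to return from forcing to truth, we say that $p$ identifies $G_i$ with a set $X$ if we have $p\vdash P_{i,n}$ for all $n\in X$ and $p\vdash\neg P_{i,n}$ for all $n\notin X$.

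\begin{lemma}\label{lem:ground}
Let $\theta$ be arithmetical. If $p$ identifies the names $G_\vi$ with the sets $\vec X$, then $p\Vdash\theta(\vec x,G_\vi)$ is equivalent to $\theta(\vec x,\vec X)$.
\end{lemma}
\begin{proof}
The claim follows by induction over~$\theta$. In the atomic case one uses that $p$ is consistent. For negations, note that any $q\leq p$ makes the same identifications.
\end{proof}

Our main result can now be derived.

\begin{theorem}\label{thm:main}
For any base theory $T$ there is a polynomial time algorithm with the following property, provably in elementary arithmetic. Given a proof in $T+\wkl+\rfn$ of a sentence
\begin{equation*}
\forall_X\,\theta(X)\qquad\text{or}\qquad\forall_X\exists!_Y\,\theta(X,Y)
\end{equation*}
with arithmetical $\theta$, the algorithm returns a proof of the same sentence in~$T$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:reflection}, the given proof can be converted into one from $T+\wkl$ and finitely many instances of $\gen(A)$, where $A$ is treated as a constant. We interpret this constant by the name~$G_0$. Due to Lemma~\ref{lem:logic} and Propositions~\ref{prop:wkl} to~\ref{prop:generic}, the theory $T$ proves that each line of the converted proof is forced, for any choice of the set that underlies our conditions. It remains to derive the last line from the fact that it is forced. We argue in~$T$.

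If the last line is $\forall_X\,\theta(X)$, we consider a set $X$ and take the conditions for $A:=X$. Each of them forces $\theta(G_0)$ and identifies $G_0$ with~$X$. By Lemma~\ref{lem:ground} we get $\theta(X)$.

Now assume that the last line is $\forall_X\exists!_Y\,\theta(X,Y)$. To establish existence, we again put $A:=X$. There are $p$ and $i$ with $p\Vdash\theta(G_0,G_i)$. We claim that $p$ proves $P_{i,n}$ or $\neg P_{i,n}$, for each~$n$. If this fails for $n$, we pick a column $j\neq i$ that is fresh for $p$ and put
\begin{equation*}
q:=p+P_{i,n}+\neg P_{j,n}+\{\chi[\langle 0,j\rangle]\,|\,\chi\in\tp(p,\langle 0,i\rangle)\}.
\end{equation*}
To see that $q$ is consistent, consider finitely many formulas $\chi\in\tp(p,\langle 0,i\rangle)$. Any sufficiently large stage of $p$ implies their instances $\chi[\langle 0,i\rangle]$ and decides all their atoms from column~$0$. Such a stage is satisfied by a valuation $Z$ with $n\in Z_i$ and by a valuation $Z'$ with $n\notin Z'_i$. If we replace column $j$ of $Z$ by $Z'_i$, we satisfy the corresponding part of~$q$. So $q$ is a condition. It forces $\theta(G_0,G_i)$, and by Lemma~\ref{lem:homogeneous} it forces $\theta(G_0,G_j)$. But it also forces $n\in G_i$ and $n\notin G_j$. This is impossible, since uniqueness is forced. With the claim established, $\Delta^0_1$-comprehension allows us to form
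\begin{equation*}
Y:=\{n\,|\,p\vdash P_{i,n}\}=\{n\,|\,p\nvdash\neg P_{i,n}\}.
\end{equation*}
The condition $p$ identifies $G_i$ with $Y$, and Lemma~\ref{lem:ground} yields $\theta(X,Y)$.

To establish uniqueness, assume that we have $\theta(X,Y)$ and $\theta(X,Y')$. This time we put $A:=\seq(X,Y,Y')$. There is a condition $p$ that identifies $G_1,G_2,G_3$ with $X,Y,Y'$. By Lemma~\ref{lem:ground} it forces $\theta(G_1,G_2)$ and $\theta(G_1,G_3)$. Hence it forces $G_2=G_3$, and the same lemma yields $Y=Y'$.

Let us finally estimate the cost. Each clause in the definition of forcing mentions each immediate subformula once, so that the length of $p\Vdash\varphi$ is polynomial in that of~$\varphi$. Since $T+\wkl$ is finitely axiomatized, Lemma~\ref{lem:bounded} and Propositions~\ref{prop:wkl} and~\ref{prop:induction} are needed in a fixed finite number of instances. Proposition~\ref{prop:saturated}, Lemma~\ref{lem:compatible} and equivalence~(\ref{eq:satisfaction}) are single theorems, which cover sequences of all lengths. The only inductions over formulas that depend on the input are those in Proposition~\ref{prop:absolute} and Lemmas~\ref{lem:logic}, \ref{lem:homogeneous} and~\ref{lem:ground}, together with the routine proofs that formulas respect equality of sets. In each of them, the derivation for a formula consists of one derivation for each immediate subformula and a further piece of polynomial length. This piece is obtained by substitution into a template that depends only on the outermost symbol and the number of variables. Proposition~\ref{prop:generic}, the inferences of the given proof and the final arguments above are handled by templates as well. So the output can be written down in polynomial time. That it is a proof in $T$ is checked by induction along the subformulas and lines of the input. This induction concerns an elementary property and is available in elementary arithmetic.
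\end{proof}

The interpretation of $\rca$ in the first order theory of $\Sigma_1$-induction (see~\cite[Section~IX.1]{simpson}) and Parsons' theorem can both be verified in~$\pra$. We thus obtain the reduction that was promised in the title.

\begin{corollary}
Provably in $\pra$, the theory $\wkl_0+\rfn$ is $\Pi^1_1$-conservative over $\rca$ and $\Pi^0_2$-conservative over~$\pra$.
\end{corollary}

We end with three observations on the scope of Theorem~\ref{thm:main}. First, its proof applies to the theory $T+\wkl+\gen(A)$ with a new constant~$A$, as long as this constant does not occur in the conclusion. By Propositions~\ref{prop:absolute} and~\ref{prop:saturated}, that theory has a single definable notion of universe, namely saturation over $A$, such that each set lies in a universe and all formulas are absolute for all universes. So universes in the style of Feferman can be used freely, at polynomial cost.

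Secondly, the theorem does not extend to existential statements without uniqueness, even if we keep $\wkl$ in the conclusion. Let $U(e,x)$ be a universal $\Sigma^0_2$-formula without set parameters, and take a set $M$ for which
\begin{equation*}
\varphi(e):\equiv\exists_Y\forall_x(x\in Y\leftrightarrow U(e,x))
\end{equation*}
is absolute. Then each set that is $\Sigma^0_2$-definable is a column of~$M$. The set $\{x\,|\,x\notin M_x\}$ is no such column. Hence $\rcas+\rfn$ proves the $\Sigma^1_1$-sentence which says that some set is not $\Sigma^0_2$-definable. This sentence is false in an $\omega$-model of $\wkl_0$ that consists of low sets (see~\cite[Section~VIII.2]{simpson}).

Thirdly, our base theories include all levels of $\Sigma^0_n$-induction but only the first level of collection. The proof of Proposition~\ref{prop:induction} relies on a least number principle, and we have not shown that $\Sigma^0_n$-collection is forced for $n>1$. We do not know whether Theorem~\ref{thm:main} holds for these intermediate theories.

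\begin{thebibliography}{99}

\bibitem{avigad} J.~Avigad, \emph{Formalizing forcing arguments in subsystems of second-order arithmetic}, Annals of Pure and Applied Logic \textbf{82} (1996), 165--191.

\bibitem{feferman} S.~Feferman, \emph{Set-theoretical foundations of category theory}, Reports of the Midwest Category Seminar III, Lecture Notes in Mathematics, vol.~106, Springer, 1969, pp.~201--247.

\bibitem{fkwy} M.~Fiori-Carones, L.~A.~Ko{\l}odziejczyk, T.~L.~Wong and K.~Yokoyama, \emph{An isomorphism theorem for models of weak K\"onig's lemma without primitive recursion}, arXiv preprint, 2021.

\bibitem{freund} A.~Freund, \emph{Set-theoretic reflection is equivalent to induction over well-founded classes}, Proceedings of the American Mathematical Society \textbf{148} (2020), 4503--4515.

\bibitem{hajek} P.~H\'ajek, \emph{Interpretability and fragments of arithmetic}, Arithmetic, Proof Theory, and Computational Complexity (P.~Clote and J.~Kraj\'{\i}\v{c}ek, eds.), Oxford University Press, 1993, pp.~185--196.

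\bibitem{hajek-pudlak} P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of first-order arithmetic}, Springer, 1993.

\bibitem{jockusch-soare} C.~G.~Jockusch and R.~I.~Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Transactions of the American Mathematical Society \textbf{173} (1972), 33--56.

\bibitem{levy} A.~L\'evy, \emph{Axiom schemata of strong infinity in axiomatic set theory}, Pacific Journal of Mathematics \textbf{10} (1960), 223--238.

\bibitem{montague} R.~Montague, \emph{Fraenkel's addition to the axioms of Zermelo}, Essays on the Foundations of Mathematics, Magnes Press, 1961, pp.~91--114.

\bibitem{pakhomov} F.~Pakhomov, \emph{L\'evy-Montague reflection is $\Pi^1_1$-conservative over $\mathsf{WKL}_0$}, 2026, arXiv:2608.07050.

\bibitem{parsons} C.~Parsons, \emph{On a number theoretic choice schema and its relation to induction}, Intuitionism and Proof Theory, North-Holland, 1970, pp.~459--473.

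\bibitem{pudlak} P.~Pudl\'ak, \emph{The lengths of proofs}, Handbook of Proof Theory (S.~Buss, ed.), Elsevier, 1998, pp.~547--637.

\bibitem{schuette} K.~Sch\"utte, \emph{Proof theory}, Springer, 1977.

\bibitem{scott} D.~Scott, \emph{Algebras of sets binumerable in complete extensions of arithmetic}, Recursive Function Theory, Proceedings of Symposia in Pure Mathematics, vol.~5, American Mathematical Society, 1962, pp.~117--121.

\bibitem{simpson-pi01} S.~G.~Simpson, \emph{$\Pi^0_1$ sets and models of $\mathsf{WKL}_0$}, Reverse Mathematics 2001, Lecture Notes in Logic, vol.~21, Association for Symbolic Logic, 2005, pp.~352--378.

\bibitem{simpson} S.~G.~Simpson, \emph{Subsystems of second order arithmetic}, second ed., Cambridge University Press, 2009.

\bibitem{simpson-smith} S.~G.~Simpson and R.~L.~Smith, \emph{Factorization of polynomials and $\Sigma^0_1$ induction}, Annals of Pure and Applied Logic \textbf{31} (1986), 289--306.

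\bibitem{sty} S.~G.~Simpson, K.~Tanaka and T.~Yamazaki, \emph{Some conservation results on weak K\"onig's lemma}, Annals of Pure and Applied Logic \textbf{118} (2002), 87--114.

\end{thebibliography}

\end{document}
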